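\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\noindent{\sc\LARGE A Short Proof of the Detection Boundary\\[3pt] for a Community in a Sparse Random Network}

\bigskip\noindent
A community on $n$ nodes, with connection probability $p_1$, is hidden in an Erd\H{o}s--R\'enyi graph on $N$ nodes with connection probability $p_0<p_1$. Verzelen and Arias-Castro found when it can be detected in the sparse regime. Their main theorem is an information theoretic lower bound, proved by four separate second moment computations. We derive the whole theorem, with its sharp constants, from one non-asymptotic inequality. The likelihood ratio is truncated according to the maximum density of the added edges, and its variance is then dominated by a geometric series. The regimes differ only in the level of truncation. The proof is elementary and self-contained. The same lemmas give short proofs of the matching guarantees for the broad scan and largest component tests, and of the lower bound in the Poisson regime.
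\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Before trying to locate a community in a network, one may ask whether the network contains one. \citet{AV14} and \citet{VA15} studied this question in the following model. A graph $\cG$ on $[N]=\{1,\dots,N\}$ is observed. Under the null distribution $\P_0$ it is the Erd\H{o}s--R\'enyi graph $\bbG(N,p_0)$. Under the alternative $\P_S$, where $S\subset[N]$ is an unknown set of size $n$, the edges are still independent, but those inside $S$ have probability $p_1>p_0$. The asymptotic setting is that of \citet{VA15}:
\begin{equation}\label{asymp}
N\to\infty,\qquad n/N\to0,\qquad n/\log N\to\infty,\qquad N^2p_0\to\infty .
\end{equation}

\subsection{Hypothesis testing}

The risk of a test $\phi=\phi(\cG)\in\{0,1\}$ and the minimax risk are
\[
\gamma_N(\phi)=\P_0(\phi=1)+\max_{|S|=n}\P_S(\phi=0),\qquad \gamma_N^*=\inf_\phi\gamma_N(\phi).
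\]
A test is \emph{asymptotically powerful} if its risk tends to $0$, and \emph{asymptotically powerless} if its risk is at least $1-o(1)$. Thus all tests are asymptotically powerless exactly when $\gamma_N^*\to1$. A test named after a statistic rejects when that statistic exceeds a suitable threshold.

\subsection{Previous work}

\citet{AV14} treated the dense regime and \citet{VA15} the sparse regime. We refer to the latter paper as VA, and use the numbering of its arXiv version. Its central result is the lower bound, Theorem~4, restated below as Theorem~\ref{thm:lower}. VA prove it with the truncated likelihood method of \citet{BI13}. They expand the second moment according to the overlap of two candidate communities and estimate small, intermediate and large overlaps separately. Four cases are treated in turn, using exponential tilting, the FKG inequality, an enumeration of forests and moment inequalities for functions of independent variables. \citet{HWX15} gave a simpler analysis when $p_1/p_0$ is constant, but it locates the boundary only up to constant factors. We know of no other proof of the full theorem.

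The closest work in method is that of \citet{DMW23}. They expand the likelihood ratio over subgraphs, condition on the community having no dense subgraph, and count the remaining subgraphs by nodes and edges. Their conclusion concerns tests that are polynomials of degree $N^{o(1)}$, when $n,p_0,p_1$ are fixed powers of $N$. \citet{EH25} use the subgraph expansion of the full second moment when the planted graph is fixed. \citet{DD22} truncate on the maximum subgraph density in the problem of detecting correlation between two graphs. The events used by VA are also constraints on the density of subgraphs.

\subsection{Contribution}

Write $\lambda_0=Np_0=(N/n)^\alpha$ and $\lambda_1=np_1$. Let $\rho$ be the largest ratio of edges to nodes among the subgraphs of the community, and let $\zeta=(p_1-p_0)^2n^4/(p_0N^2)$ be the signal-to-noise ratio of the total number of edges. We show in Proposition~\ref{prp:main} that, for every $m\ge1/2$,
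\begin{equation}\label{main}
\gamma_N^*\ \ge\ \P_S(\rho\le m)-10\left(\sqrt{\frac{\zeta}{1-p_0}}\ \vee\ \xi_m\right),
\qquad \xi_m:=n^{(m-1)_+}\,\frac{(np_1^m)^2}{Np_0^m}.
\end{equation}
The lower bound of VA follows by choosing $m$ as in the table, where $c>0$ is a small constant.

\begin{center}
\def\arraystretch{1.35}
\begin{tabular}{c||c|c}
Regime & Level $m$ & Value of $\xi_m$\\ \hline
$\lambda_0\to0$ & $\log N/\log(1/p_0)$ & $(np_1^m)^2$\\
$\lambda_0$ bounded away from $0$, $\alpha\to0$ & $1$ & $\lambda_1^2/\lambda_0$\\
$\alpha$ bounded away from $0$ and $1$ & $(1-c)/(1-\alpha)$ & $\lambda_1^{2m}(n/N)^c$
\end{tabular}
\end{center}

We also reprove Theorems~1 and~5 of VA, and the part of their Theorem~2 that matches the lower bound. These statements are theirs. What we add is the inequality \eqref{main} and the shorter proofs. No result of VA is used.

\subsection{Methodology for the lower bounds}

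We generate the alternative by adding a random set $H$ of edges to a null graph, and we truncate on $H$ instead of on the observed graph. The variance of the truncated likelihood ratio is then a sum over edge sets $F$, in which every $F$ that violates the truncation contributes exactly zero. No correlation inequality or tilting is needed.

A surviving $F$ with $k$ nodes has between $k/2$ and $mk$ edges. Our bound on its contribution is governed by the two ends of this range. The lower end produces $\zeta$ and the upper end produces $\xi_m$. The count loses only a constant factor per node, so it remains effective for all $k\le n$. This is why the argument covers all tests and gives the sharp constants.

\subsection{Content}

Section~\ref{sec:prelim} contains the notation and three elementary lemmas. Section~\ref{sec:tests} analyzes two tests, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:discussion} is a brief discussion. The proof of the main theorem does not depend on Section~\ref{sec:tests}.

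\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and notation}

All parameters may depend on $N$, and \eqref{asymp} is in force throughout. We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, $a_+=a\vee0$, $k^{(2)}=\binom k2$, and $I_\lambda=\lambda-1-\log\lambda$. The definition of $\alpha$ is equivalent to
\begin{equation}\label{alpha}
np_0=(n/N)^{1-\alpha}.
\end{equation}
A graph $F$ is identified with its set of edges. It has $|F|$ edges, and $v(F)$ nodes are incident to them.

Let $\cG_S$ be the subgraph induced by $S$, which is distributed as $\bbG(n,p_1)$ under $\P_S$. Let $W_T$ be the number of edges of $\cG$ inside $T$, and put $W^*_{k,S}=\max\{W_T:T\subset S,\ |T|=k\}$. With $u=\log\log(N/n)$, define
\[
\rho=\max_{1\le k\le n}\frac{W^*_{k,S}}k,\qquad M=\max_{n/u\le k\le n}\frac{\E_S[W^*_{k,S}]}k .
\]
We take $N$ large enough that $1\le u\le\log n$, which \eqref{asymp} allows. The term $k=n$ shows that
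\begin{equation}\label{M}
n^{(2)}p_1\le Mn .
\end{equation}

\subsection{Some general results}

The first lemma does the counting for both the first and the second moments.

\begin{lem}\label{lem:count}
For integers $1\le k\le\nu$ and reals $x>0$ and $0\le a\le b$,
\[
\binom\nu k\sum_{ak\le\ell\le bk}\binom{k^{(2)}}\ell x^\ell\le\Big[\frac{5\nu}k\big((kx)^a\vee(kx)^b\big)\Big]^k .
\]
In particular, if $kp\le1$, the probability that some $k$ nodes of $\bbG(\nu,p)$ span at least $ak$ edges is at most $[5(\nu/k)(kp)^a]^k$.
\end{lem}

\begin{proof}
The summand is at most $(kx)^\ell\cdot(k/2)^\ell/\ell!$. The first factor is at most $(kx)^{ak}\vee(kx)^{bk}$, and the second sums to at most $e^{k/2}$. Now use $\binom\nu k\le(e\nu/k)^k$ and $e^{3/2}<5$. The last claim is a union bound over sets of $\lceil ak\rceil$ edges, with $x=p$ and $b=a+1$.
\end{proof}

The next lemma is an instance of the standard martingale method; see \citet{McD98}.

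\begin{lem}\label{lem:conc}
For $m\ge M$, $0<c\le1$ and $n/u\le k\le n$,
\[
\P_S\big(|W^*_{k,S}-\E_SW^*_{k,S}|\ge cmk\big)\le2\exp\Big(-\frac{c^2mn}{4u^2}\Big).
\]
\end{lem}

\begin{proof}
Reveal the $n^{(2)}$ edge indicators $X_1,X_2,\dots$ of $\cG_S$ in turn. Adding an edge raises $Z=W^*_{k,S}$ by $0$ or $1$. Hence the $i$th increment of the Doob martingale of $Z$ is $d_i(X_i-p_1)$, where $d_i\in[0,1]$ depends only on $X_1,\dots,X_{i-1}$. Since $e^y\le1+y+y^2$ for $|y|\le1$, successive conditioning and \eqref{M} give
\[
\E_Se^{t(Z-\E_SZ)}\le(1+t^2p_1)^{n^{(2)}}\le e^{t^2mn},\qquad|t|\le1 .
\]
Apply Markov's inequality with $t=\pm c/(2u)$ and use $k\ge n/u$.
\end{proof}

The last lemma and its proof are classical; see \citet[Ch.~5]{JLR00}.

\begin{lem}\label{lem:sub}
If $\limsup\lambda_1<1$, then $\P_S(\rho\le1)\to1$.
\end{lem}

\begin{proof}
A minimal graph with more edges than nodes is connected, has all degrees at least $2$, and has exactly one more edge than nodes. So it consists of two cycles joined by a path (possibly of length zero), or of three internally disjoint paths with the same endpoints. In either case it is a path through all its $k$ nodes together with two more edges, one at each end of the path. There are at most $n^kk^2$ such graphs on $S$. Thus
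\[
\P_S(\rho>1)\le\sum_kn^kk^2p_1^{k+1}=\frac1n\sum_kk^2\lambda_1^{k+1}\to0 .\qedhere
\]
\end{proof}

\section{Some near-optimal tests}\label{sec:tests}

The total number of edges gives an asymptotically powerful test when $\zeta\to\infty$ \citep{AV14}. The two tests below account for the other sharp conditions in Theorem~\ref{thm:lower}.

\subsection{The broad scan test}

This test is based on $W^\ddag=\max\{W_T/|T|:T\subset[N],\ n/u\le|T|\le n\}$.

\begin{thm}[VA, Theorem 1]\label{thm:broad}
The broad scan test is asymptotically powerful if $\limsup\alpha\le1$ and $\liminf(1-\alpha)M>1$, or if $\alpha\to0$ and $\liminf\lambda_1>1$.
\end{thm}

\begin{proof}
In both cases $\alpha<1$ eventually. For any fixed $c>0$, Lemma~\ref{lem:count} and \eqref{alpha} give
\[
\P_0\Big(W^\ddag\ge\frac{1+c}{1-\alpha}\Big)\le\sum_{k\ge1}\big[5u(n/N)^c\big]^k\to0 .
\]
It remains to find $c>0$ for which this event has probability tending to $1$ under $\P_S$.

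In the first case, choose $c\in(0,1)$ with $(1-c)(1-\alpha)M\ge1+c$ eventually. Apply Lemma~\ref{lem:conc} with $m=M$ and with the $k$ that attains $M$. It gives $W^\ddag\ge(1-c)M$, except with probability at most $2\exp(-c^2Mn/(4u^2))$. Since $np_0\ge N^{-2}$ eventually, we have $1/M\le1-\alpha\le2\log N/\log(N/n)$. Hence $Mn/u^2\to\infty$ by \eqref{asymp}.

In the second case, monotonicity lets us take $\lambda_1>1$ fixed. Let $x\in(0,1)$ solve $\log x=\lambda_1(x-1)$. In probability, the largest component of $\bbG(n,\lambda_1/n)$ has $(1-x+o(1))n$ nodes and $(\lambda_1(1-x^2)/2+o(1))n$ edges \citep{ER60,PW05}. Its nodes form one of the scanned sets, and its ratio of edges to nodes tends to
\[
\frac{\lambda_1(1+x)}2=\frac{1+x}2\cdot\frac{\log(1/x)}{1-x}>1 ,
\]
because the arithmetic mean of $1$ and $x$ exceeds their logarithmic mean.
\end{proof}

\subsection{The largest connected component}

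When $\lambda_0\to0$ and $\lambda_1\to0$, the relevant quantity is
\begin{equation}\label{r}
r:=\frac{\log(1/\lambda_0)}{\log(1/\lambda_1)}\,\frac{\log n}{\log N}\sim\frac{I_{\lambda_0}}{I_{\lambda_1}}\,\frac{\log n}{\log N}.
\end{equation}

\begin{prp}[from VA, Theorem 2]\label{prp:cc}
Suppose that $\lambda_0\to0$, $\lambda_1\to0$, $\log(1/\lambda_0)=o(\log N)$ and $\liminf r>1$. Then the test based on the size of the largest component is asymptotically powerful.
\end{prp}

\begin{proof}
Fix $c\in(0,1)$ with $\liminf r>(1+c)/(1-c)$, and let $j=\lceil(1+c)\log N/\log(1/\lambda_0)\rceil$. We reject if some component has more than $j$ nodes. By Cayley's formula, the expected number of trees with $j$ edges under $\P_0$ is
\[
\binom N{j+1}(j+1)^{j-1}p_0^j\le e^{j+1}N\lambda_0^j\le e^{j+1}N^{-c}\to0,
\]
since $j=o(\log N)$.

Under $\P_S$, try to grow a path with $j$ edges in $S$: start at an unused node, and repeatedly move to an unused neighbor if there is one. Make $\lfloor n/(2j+2)\rfloor$ such attempts. At least $n/2$ nodes are always unused, and no pair is examined twice. So, given the past, each step succeeds with probability at least $1-e^{-\lambda_1/2}\ge\lambda_1/4$. As $j\log(4/\lambda_1)\sim(1+c)(\log n)/r$, eventually $j\le\log n$ and $(\lambda_1/4)^j\ge n^{c-1}$. All attempts therefore fail with probability at most $\exp(-n^{c-1}\lfloor n/(2j+2)\rfloor)\to0$.
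\end{proof}

\section{Information theoretic lower bounds}\label{sec:lower}

Both lower bounds rest on the following lemma. Put
\[
q=\frac{p_1-p_0}{1-p_0}\le p_1,\qquad
\delta=q^2\Big(\frac1{p_0}-1\Big)=\frac{(p_1-p_0)^2}{p_0(1-p_0)}\le\frac{p_1^2}{p_0}.
\]

\begin{lem}\label{lem:trunc}
Let $\cA$ be a family of graphs on $[N]$ that is closed under relabeling the nodes and deleting edges. Then
\[
\gamma_N^*\ge\P_S(\cG_S\in\cA)-\sqrt\Sigma,\qquad
\Sigma:=\sum_{F\in\cA,\ 2\le v(F)\le n}(n/N)^{2v(F)}\,\delta^{|F|}.
\]
\end{lem}

\begin{proof}
Choose $S$ uniformly at random, and form $H$ by keeping each pair in $S$ independently with probability $q$. Given $S$, the union of $H$ with an independent $\bbG(N,p_0)$ has law $\P_S$. Given $H$, this union has density $L_H=p_0^{-|H|}\1\{H\subset\cG\}$ with respect to $\P_0$. Define
\[
\tilde L=\E_H\big[L_H\1\{H\in\cA\}\big],\qquad a=\E_0\tilde L=\P(H\in\cA).
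\]
Since $q\le p_1$, we have $1\ge a\ge\P_S(\cG_S\in\cA)$. Bounding the maximum over $S$ from below by the average, any test satisfies
\[
\gamma_N(\phi)\ge\E_0\big[\phi+(1-\phi)\tilde L\big]\ge\E_0[1\wedge\tilde L]\ge a-\E_0|\tilde L-a|\ge a-\sqrt{\Var_0\tilde L}.
\]
For any two edge sets $H$ and $H'$, the binomial theorem gives
\[
\E_0[L_HL_{H'}]=p_0^{-|H\cap H'|}=\sum_{F\subset H\cap H'}(1/p_0-1)^{|F|}.
\]
Average over two independent copies of $H$, each restricted to $\cA$. The term $F=\emptyset$ contributes $a^2$, so
\[
\Var_0\tilde L=\sum_{F\ne\emptyset}(1/p_0-1)^{|F|}\;\P(F\subset H,\ H\in\cA)^2 .
\]
The last probability vanishes unless $F\in\cA$ and $v(F)\le n$. It is always at most $\P(F\subset H)\le(n/N)^{v(F)}q^{|F|}$. Hence $\Var_0\tilde L\le\Sigma$.
\end{proof}

\subsection{All tests are asymptotically powerless}

\begin{thm}[VA, Theorem 4]\label{thm:lower}
Suppose that $\zeta\to0$. Then $\gamma_N^*\to1$ under each of the following conditions:
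\begin{gather}
\lambda_0\to0,\qquad\lambda_1\to0,\qquad\limsup\frac{I_{\lambda_0}}{I_{\lambda_1}}\frac{\log n}{\log N}<1;\label{c1}\\
0<\liminf\lambda_0\le\limsup\lambda_0<\infty,\qquad\lambda_1\to0;\label{c2}\\
\lambda_0\to\infty,\qquad\alpha\to0,\qquad\limsup\lambda_1<1;\label{c3}\\
0<\liminf\alpha\le\limsup\alpha<1,\qquad\limsup\,(1-\alpha)M<1.\label{c4}
\end{gather}
\end{thm}

We first prove the inequality announced in the introduction.

\begin{prp}\label{prp:main}
Inequality \eqref{main} holds for every $m\ge1/2$.
\end{prp}

\begin{proof}
Let $\eta=\sqrt{\zeta/(1-p_0)}\vee\xi_m$. We may assume that $\eta\le1/10$. Apply Lemma~\ref{lem:trunc} to the family $\cA$ of graphs all of whose subgraphs $F$ satisfy $|F|\le m\,v(F)$. Then $\{\cG_S\in\cA\}=\{\rho\le m\}$. A member of $\cA$ with $v(F)=k$ has between $k/2$ and $mk$ edges, so Lemma~\ref{lem:count} gives
\[
\Sigma\le\sum_{k=2}^n\Big[\frac{5n^2}{Nk}\big((k\delta)^{1/2}\vee(k\delta)^m\big)\Big]^k .
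\]
For $k\le n$ we have
\[
\frac{n^2}{Nk}(k\delta)^{1/2}\le\frac{n^2\sqrt\delta}N=\sqrt{\frac\zeta{1-p_0}},\qquad
\frac{n^2}{Nk}(k\delta)^m\le\frac{n^2}N\,n^{(m-1)_+}\Big(\frac{p_1^2}{p_0}\Big)^m=\xi_m .
\]
Therefore $\Sigma\le\sum_{k\ge2}(5\eta)^k\le50\eta^2$.
\end{proof}

Each of \eqref{c1}--\eqref{c4} implies $p_0\to0$. To prove Theorem~\ref{thm:lower}, it is thus enough to find $m\ge1/2$ with $\xi_m\to0$ and $\P_S(\rho>m)\to0$.

\subsubsection{Proof of Theorem~\ref{thm:lower} under (\ref{c1})}

Take $m=\log N/\log(1/p_0)$, so that $Np_0^m=1$. Eventually $N^{-2}\le p_0\le N^{-1}$, and then $1/2\le m\le1$. With $r$ as in \eqref{r}, the identity $1/m=1+\log(1/\lambda_0)/\log N$ gives $n^{1/m}p_1=\lambda_1^{1-r}$. Since $\limsup r<1$,
\[
np_1^m=\lambda_1^{m(1-r)}\to0 .
\]
Hence $\xi_m=(np_1^m)^2\to0$. Moreover, by Lemma~\ref{lem:count} and $m\le1$,
\[
\P_S(\rho>m)\le\sum_{k=1}^n\big(5nk^{m-1}p_1^m\big)^k\le\sum_{k\ge1}(5np_1^m)^k\to0 .\tag*{$\square$}
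\]

\subsubsection{Proof of Theorem~\ref{thm:lower} under (\ref{c2}) or (\ref{c3})}

Take $m=1$. Then $\xi_1=\lambda_1^2/\lambda_0\to0$, and $\P_S(\rho>1)\to0$ by Lemma~\ref{lem:sub}.\qed

\subsubsection{Proof of Theorem~\ref{thm:lower} under (\ref{c4})}

Take $m=(1-c)/(1-\alpha)$, where the constant $c\in(0,1)$ is so small that eventually $m\ge1+c$ and $M\le(1-c)m$. The sequence $m$ is bounded, and so is $\lambda_1$ by \eqref{M}. By \eqref{alpha},
\[
\xi_m=\frac nN\Big(\frac{\lambda_1^2}{np_0}\Big)^m=\lambda_1^{2m}(n/N)^c\to0 .
\]
To control $\rho$, we split at $k=n/u$, as VA do. For $k<n/u$ we have $kp_1\le\lambda_1/u\to0$, and Lemma~\ref{lem:count} gives
\[
\P_S(W^*_{k,S}>mk)\le\big[5\lambda_1(kp_1)^{m-1}\big]^k\le\big[5\lambda_1(\lambda_1/u)^c\big]^k .
\]
For $k\ge n/u$ we have $\E_SW^*_{k,S}\le(1-c)mk$, and Lemma~\ref{lem:conc} applies. Summing over $k$ and using $u\le\log n$,
\[
\P_S(\rho>m)\le\sum_{k\ge1}\big[5\lambda_1(\lambda_1/u)^c\big]^k+2n\exp\Big(-\frac{c^2n}{4\log^2n}\Big)\to0 .\tag*{$\square$}
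\]

\subsection{No test is asymptotically powerful}

When $\lambda_0$ and $\lambda_1$ are fixed, counting triangles does better than guessing (VA, Section~3.4), so one can only ask that $\gamma_N^*$ stay away from $0$. Condition \eqref{poisson} below is the union of the two conditions given by VA.

\begin{thm}[VA, Theorem 5]\label{thm:poisson}
Let $\lambda_0>0$, $\lambda_1\in(0,1)$ and $\kappa\in(0,1/2)$ be fixed, and let $n=N^\kappa$. If
\begin{equation}\label{poisson}
\kappa\log(e\lambda_1^2/\lambda_0)<(1-2\kappa)I_{\lambda_1},
\end{equation}
then $\liminf\gamma_N^*\ge1-\lambda_1>0$.
\end{thm}

\begin{proof}
Fix a small $c>0$ and let $J=\lceil(1+c)\log n/I_{\lambda_1}\rceil$. Following VA, let $\cA$ be the family of forests whose trees have at most $J$ nodes.

There are at most $n^k/(2k)$ possible $k$-cycles in $S$. Decreasing events are positively correlated under a product measure \citep{H60}, and $1-y\ge e^{-2y}$ on $[0,1/2]$. So $\cG_S$ is a forest with probability at least $\exp(-\sum_{k\ge3}\lambda_1^k/k)\ge1-\lambda_1$. If the component of a given node has more than $J$ nodes, then the first $J$ nodes explored reveal at least $J$ new ones. By Chernoff's bound, this has probability at most
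\[
\P\big(\mathrm{Bin}(nJ,p_1)\ge J\big)\le e^{-JI_{\lambda_1}}\le n^{-1-c}.
\]
Hence $\P_S(\cG_S\in\cA)\ge1-\lambda_1-n^{-c}$.

The weight of a forest in $\Sigma$ is the product of the weights of its trees. Thus $1+\Sigma\le e^R$, where $R$ is the total weight of the trees with $2$ to $J$ nodes. By Cayley's formula and $n^2\delta/N\le\lambda_1^2/\lambda_0$,
\[
R=\sum_{k=2}^J\binom Nkk^{k-2}\Big(\frac nN\Big)^{2k}\delta^{k-1}
\le\frac{en^2}N\sum_{k=2}^J\frac1{k^2}\Big(\frac{e\lambda_1^2}{\lambda_0}\Big)^{k-1}
\le\frac{2n^2}N\Big(1\vee\frac{e\lambda_1^2}{\lambda_0}\Big)^J .
\]
By \eqref{poisson} and $\kappa<1/2$, this tends to $0$ when $c$ is small enough. Lemma~\ref{lem:trunc} concludes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The maximum subgraph density}

For fixed $\lambda_1>0$, the density $\rho$ converges in probability to a constant $\varrho(\lambda_1)$ that has a variational characterization \citep{AS16}. This constant exceeds $1$ when $\lambda_1>1$; see \citet[Section~2.1]{DD22} for both statements in the present form. The bound on $\rho$ in the proof under \eqref{c4} and Lemma~\ref{lem:conc} show that, for any $c\in(0,1)$,
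\[
(1-c)M\le\rho\le(1+c)\vee\frac M{1-c}
\]
with probability tending to one. So $M\to\varrho(\lambda_1)$ for fixed $\lambda_1>1$, and the boundary given by Theorems~\ref{thm:broad} and~\ref{thm:lower} can be written $(1-\alpha)\varrho(\lambda_1)=1$. None of the proofs above uses this limit.

\subsection{Open problems}

VA asked for the exact boundary when $\lambda_0<e$ and $\lambda_1<1$ are fixed. We do not settle this question, and we have not revisited their analysis of the component and tree counting tests in that regime. Lemma~\ref{lem:trunc} accepts any family closed under relabeling and edge deletion. It would be interesting to know whether a family that also restricts the shapes of the trees improves on \eqref{poisson}.

\end{document}
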